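# Stability windows of cluster rotations in ensembles of globally coupled pendulums of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the period-doubled rotations that replace the in-phase mode of $N$ globally coupled, weakly damped pendulums driven by a constant torque. Their stability boundaries were known analytically for three pendulums and for one regime of four. Here $N$ is arbitrary. We prove that every partition of the ensemble into two or three clusters carries a rotation that is stable in an explicit nonempty window of coupling strength. The only exception is a degenerate family that occurs when $3$ divides $N$. Almost all windows share a point, at which $(1-o(1))3^N/6$ stable rotations coexist. If $3$ does not divide $N$, then in the first half of the instability interval almost every motion starting near the in-phase mode tends to a balanced two-cluster state. We also continue the two-cluster states to finite amplitude. Among them only the solitary state can remain stable, and we locate the saddle-node bifurcation at which it disappears.

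## I. Introduction

Identical oscillators with identical attracting links need not move identically. An ensemble may split into synchronous clusters, or expel one element and form a solitary state. Pendulums driven by a constant torque, which also model Josephson junctions, are a basic example.

Bolotov, Munyaev, Smirnov and Hramov [1] showed that the in-phase rotation of globally coupled pendulums is parametrically unstable on an interval of coupling strengths. Using formal expansions at small dissipation, they found the stability boundaries of the resulting regimes (2:1) and (1:1:1) for $N=3$, and of the regime (2:1:1) for $N=4$. For larger ensembles they reported a numerical scenario: two clusters of similar size appear first, other cluster states follow, and the solitary state comes last. The saddle-node bifurcations that end the branches were also found numerically.

Later results for arbitrary $N$ concern chains [2], or the Kuramoto model with inertia, which has no gravity term and whose stable clusters typically slip past each other [3,4]. The general theory of period doubling with permutation symmetry is due to Aronson, Golubitsky and Krupa [5]; see also [6]. It predicts branches with two and three clusters, and shows that roughly balanced two-cluster branches can be stable at onset. This theory is local and does not describe later changes of stability. Pairs of coupled pendulums have been studied through envelope equations [7] and through the Lamé equation [8]. The latter also governs the transverse stability of three conservative rotors [9].

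In this paper we determine the stability windows for arbitrary $N$, with proofs. The boundaries of [1] are special cases of one formula, and the scenario observed there becomes a theorem about the branches born from the in-phase mode. Branches that are born unstable turn out to become stable later, which produces attractor crowding in the sense of [10]. For two-cluster states we extend the analysis from a coupling range of length $O(1)$ to one of order $\lambda^{-2}$, where $\lambda$ is the damping.

Section II derives the amplitude equations and the spectrum of their cluster equilibria. Section III gives the stability windows and their consequences. Section IV treats finite amplitudes, and Section V sums up. The longer proofs are in Appendices A–C.

## II. Symmetry breaking near the parametric resonance

### A. Model and notation

The ensemble obeys

$$
\ddot\varphi_n+\lambda\dot\varphi_n+\sin\varphi_n=\gamma+\frac KN\sum_{n'=1}^N\sin(\varphi_{n'}-\varphi_n). \tag{1}
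$$

We fix $N\ge3$ and $0<\gamma<1$, and measure the coupling by a parameter $s$:

$$
K=K_0+g\left(s-\tfrac12\right),\qquad K_0=\frac{\gamma^2}{4\lambda^2},\qquad g=\sqrt{1-\gamma^2}. \tag{2}
$$

As $\lambda\to0$, the instability interval found in [1] becomes $0<s<1$.

A rotation is *$4\pi$-periodic* if every phase gains $4\pi$ per period. *Stable* means exponentially orbitally stable in the full phase space of (1). The required smallness of $\lambda$ may depend on $N$, $\gamma$ and any other quantities fixed in a statement.

Products of vectors are componentwise, $\langle v\rangle=N^{-1}\sum_n v_n$, and $Pv=v-\langle v\rangle$. Gradients are taken in the space of zero-mean vectors with scalar product $\langle uv\rangle$.

Put $\tau=\sqrt K\,t$, $\beta=\varepsilon^2=1/K$ and $V=\gamma/(\lambda\sqrt K)$. Then (1) reads

$$
\varphi_n''=\langle\sin(\varphi-\varphi_n)\rangle+\beta\left[\gamma(1-\varphi_n'/V)-\sin\varphi_n\right]. \tag{3}
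$$

By (2), $V=2\sqrt{1-\beta\delta/2}$, where $\delta=g(2s-1)$.

### B. Amplitude equations

Let $\Phi=\langle\varphi\rangle$, $\theta=\Phi/2$ and $u=P\varphi=\varepsilon U$. Define a zero-mean vector $a\in\mathbb C^N$ and real variables $w,\zeta$ by

$$
U=ae^{i\theta}+\bar ae^{-i\theta},\qquad U'=i(ae^{i\theta}-\bar ae^{-i\theta}),
$$

$$
\Phi'^2=V^2+2\beta\cos\Phi+4\beta w,\qquad \zeta=2w+2\langle|a|^2\rangle .
$$

Let $\Pi$ be the map of $(a,\zeta)$ from $\theta=0$ to $\theta=2\pi$.

**Lemma.** *On bounded sets of $(a,\zeta,s)$ we have $\Pi=\mathrm{id}+\frac{\pi\beta}{2}\mathcal F+O(\varepsilon^3)$, together with derivatives, where $\mathcal F$ is the vector field*

$$
\dot a=-\gamma a+i\left[(\delta-\zeta)a+\bar a-P(|a|^2a)-\langle a^2\rangle\bar a\right],\qquad \dot\zeta=-2\gamma\zeta . \tag{4}
$$

From now on the dot refers to the slow time $\beta\theta/4$.

*Proof.* Since $\theta'=1+O(\beta)$, we may use $\theta$ as time. The resulting equations are $2\pi$-periodic in $\theta$ and analytic in $\varepsilon$. Expanding (3) gives

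$$
\begin{aligned}
\frac{da}{d\theta}&=\frac{i\beta}{4}\left[(\delta-2w-\cos2\theta)a-2fe^{-i\theta}\right]+O(\varepsilon^3),\\
\frac{dw}{d\theta}&=\frac\beta4\left[2\langle U^2\rangle\sin2\theta-\gamma(2w+\cos2\theta)\right]+O(\varepsilon^3),
\end{aligned} \tag{5}
$$

where

$$
f=\tfrac16P(U^3)+\tfrac12\langle U^2\rangle U-\tfrac\gamma2U'-U\cos2\theta .
$$

The mean of $2fe^{-i\theta}$ over $\theta$ is

$$
P(|a|^2a)+2\langle|a|^2\rangle a+\langle a^2\rangle\bar a-i\gamma a-\bar a .
$$

Integration over one period therefore gives the first equation of (4), together with $\dot w=-2\gamma w-2\,\mathrm{Im}\langle a^2\rangle$. By the first equation, the derivative of $\langle|a|^2\rangle$ is $-2\gamma\langle|a|^2\rangle+2\,\mathrm{Im}\langle a^2\rangle$. Adding the two derivatives gives the equation for $\zeta$. ∎

By the implicit function theorem, a hyperbolic equilibrium of (4) with eigenvalues $\sigma$ yields a locally unique fixed point of $\Pi$ with multipliers $1+\pi\beta\sigma/2+o(\beta)$. Uniqueness and permutation symmetry imply that equal components of the equilibrium correspond to exactly synchronous pendulums. Conversely, bounded families of fixed points can accumulate, as $\lambda\to0$, only at equilibria. The equilibria $a$ and $-a$ describe the same rotation, shifted by one turn.

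### C. Cluster equilibria and their spectrum

Write $a=e^{i\chi}(X+iY)$, where $e^{2i\chi}=g+i\gamma$. The same choice of phase is used for the parametrically driven nonlinear Schrödinger equation [11]. Put $x=\langle X^2\rangle$, $y=\langle Y^2\rangle$ and $z=\langle XY\rangle$. The first equation of (4) becomes

$$
\dot X=\nabla_YH+\zeta Y,\qquad \dot Y=-\nabla_XH-2\gamma Y-\zeta X, \tag{6}
$$

$$
H=H_4-gsx+g(1-s)y,\qquad H_4=\tfrac14\langle(X^2+Y^2)^2\rangle+\tfrac14(x-y)^2+z^2 .
$$

Equilibria have $\zeta=0$. Those with $Y=0$ satisfy $P(X^3)=(2gs-x)X$, so their components are roots of one cubic with no quadratic term. Hence there are at most three clusters, and the three roots sum to zero.

Let $p_j=N_j/N$ be the cluster fractions, with $p_3=0$ for two clusters. Unless all $p_j$ equal $1/3$, the condition $\langle X\rangle=0$ forces $X=Ac$. Here the vector $c$ takes the value $c_j$ on cluster $j$:

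$$
\begin{gathered}
c_1=p_2-p_3,\qquad c_2=p_3-p_1,\qquad c_3=p_1-p_2,\\
\kappa=\tfrac12\sum_{j=1}^3c_j^2,\qquad m=\sum_{j=1}^3p_jc_j^2,\qquad A^2=\frac{2gs}{\kappa+m}.
\end{gathered} \tag{7}
$$

Conversely, $P(c^3)=\kappa c$, so (7) is an equilibrium for every $s>0$.

Put $d_j=1-3p_j$. Then $c_1-c_2=d_3$, and cyclically. Call a partition into two or three clusters *regular* if no cluster has exactly $N/3$ elements. In this case the $c_j$ are distinct.

Since $H$ is even in $Y$, its Hessian at $(Ac,0)$ consists of an $XX$ block $L_+$ and a $YY$ block $L_-$. With $Dv=P(c^2v)$,

$$
\begin{aligned}
L_+v&=A^2\left[(3D-\kappa)v+2\langle cv\rangle c\right],\\
L_-v&=2gv-A^2\left[(\kappa+2m-D)v-2\langle cv\rangle c\right].
\end{aligned}
$$

The operator $D$ is symmetric and nonnegative, and $Dc=\kappa c$. Therefore $L_+$ and $L_-$ commute. Apart from the eigenvalue $-2\gamma$ due to $\zeta$, the spectrum of the equilibrium is given by

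$$
\sigma^2+2\gamma\sigma+\nu=0,
$$

where $\nu$ runs over the real eigenvalues of $L_+L_-$. A mode decays if $\nu>0$ and grows if $\nu<0$.

Along $c$ we get $\nu=8g^2s>0$. (The appendix of [1] has, in effect, $72/5$ in place of $8$. No sign is affected.) An eigenvector of $D$ orthogonal to $c$, with eigenvalue $\rho$, gives

$$
\nu=2gA^2(3\rho-\kappa)\left(1-\frac{s}{S(\rho)}\right),\qquad S(\rho)=\frac{\kappa+m}{\kappa+2m-\rho}. \tag{8}
$$

These eigenvalues $\rho$ form a set $\mathcal R$, which consists of:

- $c_j^2$ for each cluster with $N_j\ge2$;
- $\kappa-m$, if there are three clusters.

The first kind comes from zero-sum vectors supported in cluster $j$. For three clusters, the remaining plane is spanned by $c$ and $P(c^2)$, and $DP(c^2)=(\kappa-m)P(c^2)+\langle c^3\rangle c$.

At the origin $\nu=-4g^2s(1-s)$, which recovers the instability interval. The substitution $(g,s)\to(-g,1-s)$ leaves (4) unchanged and gives a second family of branches, born at $s=1$. They exist for $s>1$ and are unstable, since $\nu=8g^2(1-s)<0$ along $c$.

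## III. Results for an arbitrary number of elements

### A. Stability windows

For a regular partition define

$$
\begin{aligned}
s_-&=\max\{S(\rho):\rho\in\mathcal R,\ \rho<\kappa/3\},\\
s_+&=\min\{S(\rho):\rho\in\mathcal R,\ \rho>\kappa/3\},
\end{aligned} \tag{9}
$$

with $s_-=0$ or $s_+=\infty$ if the corresponding set is empty.

**Theorem 1.** *Fix a regular partition and a value $s>0$ outside the finite set $S(\mathcal R)$. For small $\lambda$, system (1) has a $4\pi$-periodic rotation with exactly these clusters, and in cluster $j$*

$$
\varphi_n=\Phi+\frac{4\lambda}{\gamma}Ac_j\cos(\Phi/2+\chi)+O(\lambda^2).
$$

*This rotation is stable if $s_-<s<s_+$ and unstable otherwise. Moreover:*

1. *The window $(s_-,s_+)$ is never empty.*
2. *$s_-=0$ exactly for the balanced two-cluster states, those with $N/3<N_1<2N/3$. In all other cases $s_-\ge2/3$.*
3. *$s_+=\infty$ exactly for the solitary state $(N-1:1)$.*

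*Proof.* Let $\{j,j',j''\}=\{1,2,3\}$. The values of $3\rho-\kappa$ at $\rho=c_j^2$ and at $\rho=\kappa-m$ are, respectively,

$$
\begin{aligned}
\ell_j&=(c_j-c_{j'})(c_j-c_{j''})=-d_{j'}d_{j''},\\
\ell_0&=2\kappa-3m=\sum_id_ic_i^2=-d_1d_2d_3=d_j\ell_j .
\end{aligned} \tag{10}
$$

In the second line we used $c_i^2=(\kappa+\ell_i)/3$ and $\sum_i d_i=0$. For a regular partition none of these numbers vanishes.

Next we check that the denominator of $S$ is positive on $\mathcal R$. At $\rho=\kappa-m$ it equals $3m$. At $\rho=c_j^2$ it equals $2m-c_{j'}c_{j''}$, so only the case $c_{j'}c_{j''}>0$ needs attention. In that case

$$
m\ge p_jc_j^2\ge4p_jc_{j'}c_{j''},\qquad m=\langle c(c-c_j)\rangle\ge(1-p_j)c_{j'}c_{j''},
$$

and the sum of these inequalities gives $2m>c_{j'}c_{j''}$.

By (8), a mode with $\rho<\kappa/3$ decays exactly when $s>S(\rho)$. A mode with $\rho>\kappa/3$ decays exactly when $s<S(\rho)$. The equilibrium is hyperbolic, so the Lemma gives existence and the stability criterion.

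The function $S$ is increasing. Hence $s_-<S(\kappa/3)<s_+$, which proves 1. Also, $\kappa m=\langle c^4\rangle\ge m^2$ gives $S(\rho)\ge S(0)\ge2/3$.

It remains to see which signs of $3\rho-\kappa$ occur on $\mathcal R$. Regularity implies $N\ge4$, so a cluster of one element has $d_j>0$. For three clusters, $\ell_j$ is negative for the middle value $c_j$ and positive for the outer ones. If cluster $j$ has one element, then $\ell_0$ has the sign of $\ell_j$ by (10). Thus both signs always occur.

For two clusters, $\ell_j=2-3p_j$. The negative sign is absent exactly when both fractions are below $2/3$. The positive sign is absent exactly when the smaller cluster has one element. This proves 2 and 3. ∎

For two clusters the thresholds are $S(c_j^2)=(N_1^2+N_2^2)/(NN_j)$. In particular, the solitary state is stable for

$$
s>\frac{N^2-2N+2}{N(N-1)} . \tag{11}
$$

When $3$ divides $N$, system (4) has circles of equilibria, and the next order is needed. Appendix A proves the following.

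**Proposition.** *Let $N=3n$. Rotations of types $(2n:n)$ and $(n:n:n)$ exist and have stability windows in the sense of Theorem 1. For $n=1$ the windows are $(5/6,\infty)$ and $(0,5/6)$, respectively. For $n\ge2$ they are $(5/6,5/3)$ and $(5/7,5/6)$.*

The only partitions left out have three clusters, exactly one of which has size $N/3$. For them the profile (7) collapses to that of $(2n:n)$.

The table lists some windows. The entries (2:1), (1:1:1) and (2:1:1) reproduce the boundaries derived in [1].

| Regime | Window in $s$ | Regime | Window in $s$ |
|---|---|---|---|
| (1:1:1) | $(0,\,5/6)$ | (2:2:1) | $(3/4,\,9/8)$ |
| (2:1) | $(5/6,\,\infty)$ | (3:1:1) | $(7/9,\,7/6)$ |
| (2:2) | $(0,\,1)$ | (4:1) | $(17/20,\,\infty)$ |
| (2:1:1) | $(3/4,\,1)$ | (4:3) | $(0,\,25/28)$ |
| (3:1) | $(5/6,\,\infty)$ | (3:2:2) | $(11/15,\,11/12)$ |
| (3:2) | $(0,\,13/15)$ | (6:1) | $(37/42,\,\infty)$ |

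The (4:3) and (6:1) examples computed in [1] at $\lambda=0.2$ lie inside these limiting windows. The (3:2:2) example lies about $0.02$ above its window in $K$. This is less than the discrepancy of about $0.04$ between theory and numerics reported there for $N=4$.

### B. Coexistence of cluster rotations

The value $s=5/6$, at which the two regimes of three pendulums exchange stability, is special for every $N$.

**Corollary.** *Let*

$$
K=\frac{\gamma^2}{4\lambda^2}+\frac{\sqrt{1-\gamma^2}}{3}
$$

*and let $\lambda$ be small. Then the rotations of all regular partitions whose clusters have fewer than $3N/4$ elements are stable simultaneously. Their number is $(1-o(1))3^N/6$ as $N\to\infty$.*

*Proof.* The difference $S(\rho)-5/6$ has the sign of $\kappa-4m+5\rho$. By (10), this expression equals $3\ell_0$ at $\rho=\kappa-m$ and $(3-4p_j)\ell_j$ at $\rho=c_j^2$. At $s=5/6$ the numbers (8) therefore have the signs of $\ell_0^2$ and $(3-4p_j)\ell_j^2$, which are positive.

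Different partitions of $\{1,\dots,N\}$ give different rotations. Each partition into two or three clusters corresponds to six of the $3^N$ ways of assigning three labels to the pendulums. The proportion of assignments in which some label occurs exactly $N/3$ times, or at least $3N/4$ times, tends to zero. ∎

For $N=7$ this already gives $357$ coexisting stable rotations.

### C. Motions near the onset of instability

The next result identifies the state that the instability selects. It is proved in Appendix B.

**Theorem 2.** *Suppose that $3$ does not divide $N$.*

1. *Fix $0<s<2/3$ and any sufficiently large ball in the variables $(a,\zeta)$. For small $\lambda$, the only $4\pi$-periodic rotations in this ball are the in-phase mode and the $(3^{N-1}-1)/2$ rotations of Theorem 1.*
2. *Fix $0<s<1/2$. There is a neighborhood of $(a,\zeta)=0$, independent of $\lambda$, with the following property. For small $\lambda$, Lebesgue almost every motion starting in it tends to a balanced two-cluster rotation.*

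## IV. Rotational states of finite amplitude

We now allow $K-K_0$ to be of order $\lambda^{-2}$. Consider two clusters with fractions $p$ and $q=1-p$. At $\beta=0$ their phase difference obeys the pendulum equation, whose librations are

$$
\psi_0(\tau)=2\arcsin\left(k\,\mathrm{sn}(\tau,k)\right).
$$

Let $\mathbf K$ and $\mathbf E$ be the complete elliptic integrals of modulus $k$. Define

$$
\begin{gathered}
\Omega_0=\frac{\pi}{\mathbf K},\qquad J=\frac{4pq}{\pi}\left[\mathbf E-(1-k^2)\mathbf K\right],\qquad V_0=\Omega_0+J,\\
Z=\frac1{\mathbf K}\int_0^{\mathbf K}(p\cos q\psi_0+q\cos p\psi_0)\cos\Omega_0\tau\,d\tau,\qquad G=\frac{V_0Z}{J}.
\end{gathered} \tag{12}
$$

Appendix C shows that $V_0$ is strictly decreasing, that $G(0)=1$, and that $G\to0$ as $k\to1$. Let $k_*$ be the first root of $G(k)=\gamma$. Below, $s_\pm$ denote the ends of the window given by Theorem 1 or the Proposition.

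**Theorem 3.** *Fix $0<k_1<k_*$ and $\eta>0$. For small $\lambda$, the two-cluster rotation continues to a smooth branch parametrized by $0<k\le k_1$, along which*

$$
K=\frac{\gamma^2}{\lambda^2V_0(k)^2}+O(1). \tag{13}
$$

1. *If both clusters have at least two elements, the rotation is unstable at every point of the branch with $s\ge s_++\eta$.*
2. *If the state is solitary and $\mathbf K(k_1)<3\pi/4$, the rotation is stable at every point of the branch with $s\ge s_-+\eta$.*
3. *If $G'(k_*)\ne0$, the branch extends to a saddle-node bifurcation at a value $K_{\rm sn}$ given by (13) with $k=k_*$. If also $\mathbf K(k_*)<3\pi/4$, statement 2 holds up to this bifurcation.*

The condition $\mathbf K<3\pi/4$ admits phase differences up to about $130^\circ$. Thus the solitary state is stable on a coupling interval of length of order $\lambda^{-2}$, whereas the other two-cluster states have windows of length $O(1)$.

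For small $k$,

$$
G=1-\tfrac38(p-q)^2k^2+O(k^4),\qquad \frac4{V_0^2}=1+\tfrac12(p^2+q^2)k^2+O(k^4). \tag{14}
$$

For the solitary state with $\gamma$ close to $1$, the root $k_*$ is small and simple, so both hypotheses of statement 3 hold. The state is then stable from the threshold (11) all the way to

$$
K_{\rm sn}=\frac{\gamma^2}{4\lambda^2}\left[1+\frac43\,\frac{N^2-2N+2}{(N-2)^2}(1-\gamma)+O\big((1-\gamma)^2\big)\right]+O(1). \tag{15}
$$

For $N=3$, $\gamma=0.97$ and $\lambda=0.2$, the explicit terms give $7.06$. The numerical value reported in [1] is $7.042$.

## V. Conclusion

Formula (9) gives the stability windows of cluster rotations for any number of weakly damped pendulums. The windows are nonempty because the two Hessian blocks commute and the threshold $S(\rho)$ is monotone. Among regular partitions, the balanced two-cluster states become stable first, and only the solitary state has an unbounded window in $s$. In between, about $3^N/6$ stable rotations coexist. For torque close to $1$, the solitary state remains stable up to the saddle-node point (15).

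Our estimates are not uniform in $N$. We have not classified the secondary branches that may appear for $s\ge2/3$, or the three-cluster states at finite amplitude. The chaotic regimes seen in [1] at larger damping are also outside this analysis.

## Appendix A: Clusters of size N/3

First let $N=3$. Write zero-mean vectors as $u=r\,c(\alpha)$, where $c_n(\alpha)=\frac23\cos(\alpha+2\pi n/3)$. On this plane

$$
P(u^3)=\tfrac32\langle u^2\rangle u,\qquad \langle u^4\rangle=\tfrac32\langle u^2\rangle^2 .
$$

Hence (4) commutes with the orthogonal group $O(2)$ of the plane. It has the circle of equilibria $X=Ac(\alpha)$, $Y=0$, with $\kappa=1/3$, $m=2/9$ and $A^2=18gs/5$.

In the tangent direction $c_\alpha=dc/d\alpha$, the Hessian blocks act as the numbers

$$
L_+=0,\qquad L_-=2g-\tfrac23A^2=2g(1-6s/5).
$$

So zero is a simple eigenvalue, and all others have negative real parts. The circle is normally attracting. The left null vector is the functional $\langle c_\alpha X\rangle+\frac{L_-}{2\gamma}\langle c_\alpha Y\rangle$.

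We average (5) through order $\varepsilon^4$ [12]. The terms of order $\varepsilon^3$ are multiples of $P(U^2)e^{-i\theta}\sin2\theta$ and $\langle U^3\rangle\cos2\theta$, and have zero mean. All terms of orders $\varepsilon^2$ and $\varepsilon^4$ commute with $O(2)$, except the quintic part of the coupling. The second-order averaging corrections at order $\varepsilon^4$ are built from the terms of order $\varepsilon^2$, so they commute with $O(2)$ too. Such terms cause no drift along the circle, because each of its points is fixed by a reflection.

The quintic force $\frac1{120}\langle(u-u_n)^5\rangle$ is minus the gradient of

$$
\frac1{1440N^2}\sum_{n,n'}(u_n-u_{n'})^6=\frac{r^6(10-\cos6\alpha)}{29160}.
$$

Its tangential part is $-r^5\sin(6\alpha)\,c_\alpha/1080$. Substituting $U=2A\cos(\theta+\chi)\,c(\alpha)$ and averaging, we find that it adds $\beta A^5\sin(6\alpha)\,c_\alpha/54$ to $\dot Y$ and nothing to $\dot X$.

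The circle persists by normal hyperbolicity. Projection with the left null vector shows that $\Pi$ acts on it as

$$
\alpha\mapsto\alpha+\frac{\pi\beta^2A^4L_-}{216\gamma}\sin6\alpha+O(\varepsilon^5), \tag{A1}
$$

with the remainder estimated in $C^1$. For $s\ne5/6$ there are twelve hyperbolic fixed points. Those with $\alpha\equiv0\pmod{\pi/3}$ are of type (2:1) and are stable exactly when $L_-<0$. The others are of type (1:1:1) and are stable exactly when $L_->0$. The small exponents given by (A1) agree with the formal ones in [1].

For $N=3n$, the motions with three equal clusters obey the equations for $N=3$. All splitting modes of a given cluster obey the same scalar equation, so the large cluster of $(2n:n)$ is also covered by (A1).

For $n\ge2$, the remaining modes follow from (8). The regime $(2n:n)$ has $\rho=4/9$, which requires $s<5/3$. The regime $(n:n:n)$ has $\rho=0$ and $\rho=1/3$, which require $5/7<s<5/4$. This proves the Proposition. ∎

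## Appendix B: Proof of Theorem 2

Direct computation gives $4H_4\ge2(x^2+y^2)$ and

$$
\langle X\nabla_YH-Y\nabla_XH\rangle=2gz, \tag{B1}
$$

$$
\langle Y\nabla_YH\rangle=\langle(X^2+Y^2)Y^2\rangle+2z^2+\left[2g(1-s)-x+y\right]y. \tag{B2}
$$

### 1. Equilibria

At an equilibrium, $\nabla_YH=0$ and $\nabla_XH=-2\gamma Y$. By (B1), $gz=\gamma y\ge0$. Euler's identity then gives

$$
4H_4=2gsx-2g(1-s)y-2\gamma z\le2gsx ,
$$

so $x\le gs$. For $s<2/3$ the bracket in (B2) is positive, which forces $Y=0$.

The equilibria are thus the origin and those in (7), and all are hyperbolic. There are $(3^{N-1}-1)/2$ partitions into two or three clusters. The Lemma now gives statement 1.

### 2. Convergence

Let $s<1/2$. Since $H\ge x^2/2-gsx$, we can choose $h>0$ such that $x<2g(1-s)$ on the compact set $\{H\le h\}$. By (6) and (B1),

$$
\dot H=-2\gamma\langle Y\nabla_YH\rangle-2g\zeta z .
$$

Put $W=H+C|\zeta|$ and $\mathcal N=\{W\le h\}$. For large $C$, identity (B2) gives $\dot W\le-C_1y-|\zeta|$ on $\mathcal N$, with $C_1>0$. A trajectory on which $Y$ and $\zeta$ vanish is constant. Hence the time-one map strictly lowers $W$ except at equilibria, where $W\le0$.

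By the Lemma, $\tilde\Pi=\Pi^{\lfloor2/(\pi\beta)\rfloor}$ tends to this map in $C^1(\mathcal N)$. In particular, it maps $\mathcal N$ into itself for small $\beta$. Around each equilibrium choose nested balls $B''\subset B'\subset B$, in the order below, so that for small $\beta$:

- an orbit of $\tilde\Pi$ that stays in $B$ converges to the hyperbolic fixed point there;
- $\tilde\Pi B'\subset B$, and each step starting outside all the balls $B'$ lowers $W$ by at least a constant $\Delta>0$;
- $W$ varies by less than $\Delta/2$ on $B''\cup\tilde\Pi B''$.

For small $\beta$, each step starting outside all the balls $B''$ also lowers $W$ by a fixed amount. So every orbit visits these balls infinitely often.

An orbit that enters $B''$ and later leaves $B$ must pass through $B\setminus B'$. It loses at least $\Delta/2$ of $W$ during this passage. This can happen only finitely often, so every orbit converges to a fixed point.

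The stable manifolds of the unstable fixed points have measure zero. By Theorem 1, the remaining fixed points are the balanced two-cluster states. ∎

## Appendix C: Proof of Theorem 3

### 1. Properties of the functions (12)

Chebyshev's integral inequality and Jensen's inequality give

$$
\frac{d\mathbf K}{dk}=k\int_0^{\pi/2}\frac{\sin^2t\,dt}{(1-k^2\sin^2t)^{3/2}}\ge\frac k2\int_0^{\pi/2}\frac{dt}{(1-k^2\sin^2t)^{3/2}}\ge\frac{2k\mathbf K^3}{\pi^2}.
$$

Since $dJ/dk=4pqk\mathbf K/\pi$, we obtain

$$
\frac{dV_0}{dk}\le-\frac{2k\mathbf K}{\pi}(1-2pq)\le-\frac k2 . \tag{C1}
$$

As $k\to1$, we have $\psi_0(\mathbf Kt)\to\pi$ for $0<t\le1$. Hence $Z\to0$, while $V_0/J\to1$, and so $G\to0$.

For small $k$,

$$
\psi_0=b\sin\frac{\Omega_0\tau}{2}+\frac{b^3}{192}\sin\frac{3\Omega_0\tau}{2}+O(b^5),\qquad b=2k+O(k^3).
$$

Together with the identity $pq\int_0^{4\mathbf K}\psi_0'^2d\tau=4\pi J$, this gives

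$$
Z=\frac{pqb^2}{8}\left[1-\left(\frac3{32}-\frac{pq}4\right)b^2+O(b^4)\right],\qquad \frac J{\Omega_0}=\frac{pqb^2}{8}\left[1+O(b^4)\right].
$$

The expansions (14) follow, using $\Omega_0=2-k^2/2+O(k^4)$.

### 2. Existence of the branch

Write the cluster phases as $\phi_1=\Phi+q\psi$ and $\phi_2=\Phi-p\psi$. Then (3) becomes

$$
\begin{aligned}
\psi''+\sin\psi&=-\beta\left[\gamma\psi'/V+\sin\phi_1-\sin\phi_2\right],\\
\Phi''&=\beta\left[\gamma(1-\Phi'/V)-p\sin\phi_1-q\sin\phi_2\right].
\end{aligned}
$$

We use the subharmonic Melnikov method, treating $V$ and $\beta$ as independent for now. On the section $\psi=0$, $\psi'=2k$, $\Phi'=\Omega$, $\Phi=\vartheta$, the return map is

$$
\mathcal M:(k,\Omega,\vartheta)\mapsto(k+\beta kf_1,\ \Omega+\beta f_2,\ \vartheta+4\pi+f_3).
$$

The substitution $\psi=k\tilde\psi$ shows that the $f_i$ are analytic, including at $k=0$.

At $\beta=0$ we have $f_3=T\Omega-4\pi$ with $T=4\mathbf K$, so $f_3=0$ means $\Omega=\Omega_0$. At this value

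$$
f_1=\frac{\pi}{pqk^2}\left(Z\sin\vartheta-\frac{\gamma J}{V}\right),\qquad f_2=T\left[\gamma\left(1-\frac{\Omega_0}{V}\right)-Z\sin\vartheta\right].
$$

The formula for $f_2$ holds because $\psi_0$ is odd and changes sign over half a period. The formula for $f_1$ is the balance of the pendulum energy $2k^2$, combined with

$$
\int_0^T(p\phi_1'\sin\phi_1+q\phi_2'\sin\phi_2)\,d\tau=0 .
$$

Thus at $\beta=0$ the equations $f_i=0$ are equivalent to

$$
\Omega=\Omega_0(k),\qquad V=V_0(k),\qquad G(k)\sin\vartheta=\gamma . \tag{C2}
$$

Take the solution with $\cos\vartheta<0$. For $0\le k\le k_1$,

$$
\mathcal J=\det\frac{\partial(f_1,f_2,f_3)}{\partial(V,\vartheta,\Omega)}=-\frac{\pi\gamma T^2Z\cos\vartheta}{pqk^2V}>0 .
$$

The implicit function theorem gives an analytic family with $V(k,\beta)=V_0(k)+O(\beta)$. Imposing $\beta=\lambda^2V^2/\gamma^2$ gives (13).

To identify this branch, put $k=A\varepsilon$ with $A$ bounded. Then $s$, $a$ and $\zeta$ are bounded, so the rotation approaches a two-cluster equilibrium of (4). Since $\vartheta\to\pi-2\chi$, this is the equilibrium (7). Consequently,

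$$
s=\frac{(p^2+q^2)k^2}{2g\beta}+o(1)\qquad\text{for bounded }k^2/\beta . \tag{C3}
$$

### 3. Perturbations that preserve the clusters

The variational equations become Hamiltonian when the factor $e^{-\beta\gamma\tau/(2V)}$ is removed. Their multipliers therefore form pairs with product $r=e^{-\beta\gamma T/V}<1$, where $T$ now denotes the exact period. This is the pairing rule of [13].

The trivial multiplier $1$ is paired with $r$. So $D\mathcal M$ has eigenvalues $r,\mu_1,\mu_2$ with $\mu_1\mu_2=r$. All three are close to $1$, because $D\mathcal M$ is unipotent at $\beta=0$. Such a pair $\mu_1,\mu_2$ lies inside the unit circle exactly when $(1-\mu_1)(1-\mu_2)>0$.

By Cramer's rule,

$$
\det(I-D\mathcal M)=-\beta^2k\,\det\frac{\partial(f_1,f_2,f_3)}{\partial(k,\Omega,\vartheta)}=-\beta^2k\,\mathcal J\,\partial_kV .
$$

By (C1), $\partial_kV\le-k/2+O(\beta)$. Hence, once $k$ exceeds a constant multiple of $\beta$, the coupling $K$ increases along the branch and the rotation is stable within the two-cluster subspace. By (C3), this covers all points with $s\ge\eta$.

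### 4. Perturbations that split a cluster

Each splitting mode of the cluster with fraction $p$ obeys

$$
\xi''+\frac{\beta\gamma}{V}\xi'+(p+q\cos\psi+\beta\cos\phi_1)\xi=0 . \tag{C4}
$$

Let $M$ be its monodromy matrix, so that $\det M=r$. Put $\mathcal D(k,\beta)=\det(I-M)$.

*Small amplitudes.* For small $k$ and $\beta$, the matrix $M$ is near the identity. The mode decays if $\mathcal D>0$ and grows if $\mathcal D<0$.

The function $\mathcal D$ is analytic. Along each curve $k=A\varepsilon$, the Lemma gives $\mathcal D=\pi^2\beta^2\nu/4+o(\beta^2)$, with $\nu$ from (8). This determines the leading Taylor terms:

$$
\mathcal D=\frac{\pi^2}{4}(2-3p)k^2(2g\beta-pk^2)+O\big((k^2+\beta)^{5/2}\big).
$$

For $p=2/3$ we use instead the multiplier given by (A1) and its partner $1-\pi\gamma\beta+o(\beta)$. In the same way,

$$
\mathcal D=\frac{\pi^2}{54}k^4(k^2-3g\beta)+O\big((k^2+\beta)^{7/2}\big).
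$$

Suppose that $s$ exceeds the threshold $(p^2+q^2)/p$ of this cluster by at least $\eta$. By (C3), $pk^2\ge(2g+\eta')\beta$ for some fixed $\eta'>0$. The displayed terms then dominate the remainders for $k\le k_0$, where $k_0>0$ does not depend on $\beta$. In this range the mode grows if $p<2/3$ and decays if $p\ge2/3$.

*Finite amplitudes.* Let $k_0\le k\le k_1$. At $\beta=0$, equation (C4) is the Lamé equation $\mathcal L\xi=0$, where

$$
\mathcal L=-\partial_\tau^2-p-q\cos\psi_0 .
$$

The potential is even and has period $2\mathbf K$. For such a Hill operator, the ends of the first spectral gap are the lowest eigenvalues of two problems on $[0,\mathbf K]$ [14]. They are $E_c$, for $\xi'(0)=\xi(\mathbf K)=0$, and $E_s$, for $\xi(0)=\xi'(\mathbf K)=0$.

The functions $\psi_0'$ and $\psi_0$ satisfy these boundary conditions, respectively, and are positive on $(0,\mathbf K)$. Moreover,

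$$
\mathcal L\psi_0'=-p(1-\cos\psi_0)\psi_0',\qquad \mathcal L\psi_0=\sin\psi_0-(p+q\cos\psi_0)\psi_0 .
$$

For $0<\psi<\pi$ we have

$$
\frac{1+\cos\psi}{2}<\frac{\sin\psi}{\psi}<\frac{2+\cos\psi}{3}.
$$

The left inequality is $\tan(\psi/2)>\psi/2$. The right one is the Cusa–Huygens inequality. It holds because $\psi-3\sin\psi/(2+\cos\psi)$ has derivative $(1-\cos\psi)^2/(2+\cos\psi)^2$.

Pairing the two identities with the positive ground states shows that $E_c<0$ always. It also shows that $E_s>0$ for $p\le1/2$ and $E_s<0$ for $p\ge2/3$.

If $p\le1/2$, zero lies inside the first gap. Equation (C4) is then unstable, and remains so for small $\beta$. This applies to the smaller cluster whenever it has at least two elements. Together with the small-amplitude result, it proves statement 1.

If $p\ge2/3$, zero lies above the first gap. Let $\omega$ be the rotation number, that is, $\pi$ times the density of zeros of a solution. Then $\omega>\pi/(2\mathbf K)$. Since $p+q\cos\psi_0\le1$, Sturm comparison gives $\omega\le1$. For $\mathbf K<3\pi/4$ it follows that

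$$
2\pi<4\mathbf K\omega<3\pi .
$$

So the multipliers $e^{\pm4i\mathbf K\omega}$ are not real. For small $\beta$ they remain complex conjugate and have modulus $\sqrt r<1$. The solitary state has no other splitting modes, so statement 2 follows.

### 5. The saddle-node point

If $G'(k_*)\ne0$, then near $(k,\vartheta)=(k_*,\pi/2)$ system (C2) can be solved nondegenerately for $(k,\Omega,V)$ in terms of $\vartheta$. The function $k(\vartheta)$ has a nondegenerate maximum at $\pi/2$. By (C1), $V(\vartheta)$ has a nondegenerate minimum there. This persists for small $\beta$ and gives a nondegenerate maximum of $K$.

By Cramer's rule, $\det(I-D\mathcal M)$ is a nonvanishing multiple of $\partial_\vartheta V$ near this point. It stays positive up to the turning point and changes sign there. If $\mathbf K(k_*)<3\pi/4$, the estimate for the splitting modes also holds near this point. This proves statement 3. ∎

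## References

[1] M. I. Bolotov, V. O. Munyaev, L. A. Smirnov, and A. E. Hramov, "Symmetry broken states in an ensemble of globally coupled pendulums", Physica D 402, 132266 (2020); arXiv:1812.05141.

[2] V. O. Munyaev, D. S. Khorkin, M. I. Bolotov, L. A. Smirnov, and G. V. Osipov, "Synchronization structures in the chain of rotating pendulums", arXiv:2011.00972.

[3] V. O. Munyayev, M. I. Bolotov, L. A. Smirnov, G. V. Osipov, and I. Belykh, "Stability of rotatory solitary states in Kuramoto networks with inertia", Phys. Rev. E 105, 024203 (2022).

[4] V. O. Munyayev, M. I. Bolotov, L. A. Smirnov, and G. V. Osipov, "Two-cluster regular states, chimeras and hyperchaos in a system of globally coupled phase oscillators with inertia", arXiv:2311.12172.

[5] D. G. Aronson, M. Golubitsky, and M. Krupa, "Coupled arrays of Josephson junctions and bifurcation of maps with $S_N$ symmetry", Nonlinearity 4, 861 (1991).

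[6] M. J. Field and R. W. Richardson, "Symmetry breaking and branching patterns in equivariant bifurcation theory II", Arch. Rational Mech. Anal. 120, 147 (1992).

[7] V. V. Smirnov and L. I. Manevitch, "Complex envelope variable approximation in nonlinear dynamics", arXiv:2004.08354.

[8] K. Y. Kim, M. Levi, and J. Zhou, "Spectral asymptotics and Lamé spectrum for coupled particles in periodic potentials", arXiv:2105.07577.

[9] G. S. Krishnaswami and A. Yadav, "Bifurcation cascade, self-similarity and duality in the 3-rotor problem", arXiv:2303.01057.

[10] K. Wiesenfeld and P. Hadley, "Attractor crowding in oscillator arrays", Phys. Rev. Lett. 62, 1335 (1989).

[11] I. V. Barashenkov, M. M. Bogdan, and V. I. Korobov, "Stability diagram of the phase-locked solitons in the parametrically driven, damped nonlinear Schrödinger equation", Europhys. Lett. 15, 113 (1991).

[12] J. A. Sanders, F. Verhulst, and J. Murdock, "Averaging Methods in Nonlinear Dynamical Systems" (2nd ed., Springer, 2007).

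[13] U. Dressler, "Symmetry property of the Lyapunov spectra of a class of dissipative dynamical systems with viscous damping", Phys. Rev. A 38, 2103 (1988).

[14] W. Magnus and S. Winkler, "Hill's Equation" (Interscience, 1966).
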